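\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[A sharp form of Saint-Venant's conjecture]{On the location of fail points over general domains: a sharp form of Saint-Venant's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saint-Venant conjectured that the gradient of the torsion function is largest where the largest inscribed circle touches the boundary. This is known to be false. We prove a corrected statement which needs neither symmetry nor smoothness. First, on every planar convex domain, each point of maximal gradient (fail point) is a contact point of an inscribed circle whose radius is the maximal gradient itself, and this is sharp. Consequently, the fail points lie on the Cheeger set, and they are touched by inscribed circles whose radius is at least half of the inradius, and is asymptotic to the inradius when the domain becomes narrow. Second, we obtain an explicit bound of the same kind in every dimension, for every domain with a uniform exterior ball condition. Third, we show by nearly circular examples that the factor one half cannot be replaced by any number greater than $2/\pi$. The main tool is an explicit solution of a self-dual free boundary problem in a wedge.
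\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and let $u$ be its torsion function:
\begin{equation}\label{eqTorsion}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
When $n=2$, the quantity $|\nabla u|$ is proportional to the shear stress in a twisted bar with cross section $\Omega$. The bar begins to yield where the stress reaches its largest value
\[
\tau:=\sup_\Omega|\nabla u| .
\]
Saint-Venant \cite{SV} asked where these \emph{fail points} are. They lie on $\partial\Omega$, as P\'olya proved \cite{Pol30}.

We say that $\Omega$ satisfies the \emph{exterior ball condition with radius $R$} if every point of $\partial\Omega$ lies on the boundary of an open ball of radius $R$ disjoint from $\Omega$. Every $C^2$ domain satisfies it for some $R>0$, and a convex domain satisfies it for all $R$. All domains in this paper satisfy such a condition, so that $u\in C(\overline\Omega)$ and $\tau<\infty$. Extending $u$ by zero, we call $p\in\partial\Omega$ a fail point if there is a unit vector $\nu$ with
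\begin{equation}\label{eqFail}
\lim_{s\to0^+}\frac{u(p+s\nu)}{s}=\tau .
\end{equation}
On a $C^2$ domain this just means $|\nabla u(p)|=\tau$. The same is true on an arbitrary convex domain, where $u$ is differentiable at every boundary point and fail points exist; see \cite[Theorem~1]{BBN26}.

Let $r$ denote the inradius of $\Omega$. For $p\in\partial\Omega$ we set
\[
\ell(p):=\sup\{\rho>0:\ \Omega\text{ contains an open ball of radius $\rho$ with $p$ on its boundary}\},
\]
with $\ell(p)=0$ if there is no such ball. Thus $\ell(p)\le r$, with equality exactly at the contact points of the largest inscribed balls.

\begin{conjecture*}[Saint-Venant]
If $\Omega\subset\R^2$ is convex and has two perpendicular axes of symmetry, then $\ell(p)=r$ at every fail point $p$.
\end{conjecture*}

The conjecture is true when the curvature is monotone between the two axes, by a theorem of Kawohl \cite{Kaw87}. In general it is false, as shown by Sweers \cite{Swe89} and Ramaswamy \cite{Ram90}. Li and Yao \cite{LY24} found nearly circular domains on which the fail points are far from the contact points of the largest inscribed circle and also from the points of least curvature. On the positive side, Li, Xie, Yang and Yao \cite{LXYY} located the fail points of triangles and of non-concentric annuli, and confirmed the conjecture asymptotically for narrow convex domains between two graphs. They asked whether Saint-Venant's intuition has a rigorous formulation that uses no explicit information on the curvature, and pointed out how little is known without symmetry or convexity. The question has a practical side, since an approximate form of the conjecture is used in engineering as a rule for irregular sections \cite{Flu}.

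There has been much recent progress on the size of $\tau$ \cite{HS21,BFM25,BBN26}. However, as van den Berg, Bucur and Nahon remark in \cite{BBN26}, there has been no analytical result that identifies the location of fail points on a general domain. The general restrictions we know of are local. A fail point of a convex domain is not a corner \cite{BBN26} (see also \cite{BFM25}). On a smooth planar domain, the curvature at a fail point is at most $1/(2\tau)$, a classical consequence of the subharmonicity of $|\nabla u|^2+u$ \cite{Wei71,Spe81}. Neither fact gives a lower bound for $\ell(p)$.

In this paper we prove such a bound for all the domains above. For planar convex domains it is sharp.

\subsection{Our results on convex domains}

\begin{theorem}\label{thmConvex}
Let $\Omega\subset\R^2$ be a bounded convex domain. Then every fail point $p$ satisfies
\begin{equation}\label{eqMain}
\ell(p)\ge\tau ,
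\end{equation}
and $\tau$ cannot be replaced by $C\tau$ for any constant $C>1$. More generally, every fail point of a bounded convex domain in $\R^n$ satisfies
\begin{equation}\label{eqMainN}
\ell(p)\ge\frac{n}{2(n-1)}\,\tau>\frac{\tau}{2}.
\end{equation}
\end{theorem}

The classical inequality $\tau\le r$ for convex domains (see \cite{Pay68,Spe81}) says that a disk of radius $\tau$ fits somewhere in $\Omega$. Inequality \eqref{eqMain} says that it fits at every fail point.

To turn this into a purely geometric statement, we use the Cheeger constant
\[
h(\Omega):=\inf\bigl\{|\partial E|/|E|:\ E\Subset\Omega\text{ smooth and open}\bigr\}.
\]
The divergence theorem gives $|E|\le\tau|\partial E|$, and testing with balls gives $h(\Omega)\le n/r$. Hence
\begin{equation}\label{eqCheeger}
\tau\ge\frac1{h(\Omega)}\ge\frac rn .
\end{equation}
A planar convex domain has a unique subset minimizing the ratio of perimeter to area, called its \emph{Cheeger set}. It is obtained by rounding off $\Omega$ with circular arcs, and for polygons it can be computed by a finite algorithm \cite{KLR06}.

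\begin{corollary}\label{corCheeger}
Let $\Omega\subset\R^2$ be a bounded convex domain. Then every fail point $p$ lies on the boundary of the Cheeger set of $\Omega$, and
\begin{equation}\label{eqRatio}
1\le\frac{r}{\ell(p)}\le1+\sqrt{\frac{\pi r^2}{|\Omega|}}\le2 .
\end{equation}
\end{corollary}

Thus Saint-Venant's identity $\ell(p)=r$ holds up to a factor $2$ on every planar convex domain. It holds asymptotically, at an explicit rate, along every sequence of convex domains with $r^2/|\Omega|\to0$. This answers the question of \cite{LXYY} recalled above, and it contains their first theorem on narrow domains with no regularity assumption; see Remark~\ref{remNarrow}.

The idea of the proof is as follows. In the plane, the bound $|\nabla u|\le\tau$ implies $u\le\tau d-d^2/4$, where $d$ is the distance to the boundary. We enclose $\Omega$ in the wedge formed by the supporting line at $p$ and any other supporting line. We then compare $u$ with the solution of a free boundary problem in the wedge, in which $\tau d-d^2/4$ plays the role of an obstacle. This is modelled on elastic-plastic torsion, where the obstacle is $\tau d$ and the ridge of the domain is known to be elastic \cite{CF79}; see also the zone estimates in \cite{Yin77}. The main new point is that for our quadratic obstacle the wedge problem is invariant under the map $z\mapsto z+2\nabla U(z)$ followed by a point reflection, where $U$ is its solution. Because of this symmetry, the free boundary leaves each side exactly where the inscribed circle of radius $\tau$ touches it, \emph{whatever the angle of the wedge}.

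\subsection{Our results on non-convex domains}
The same barrier applies when supporting hyperplanes are replaced by exterior balls. No assumption on the topology of $\Omega$ is needed.

\begin{theorem}\label{thmGeneral}
Let $\Omega\subset\R^n$ be a bounded domain satisfying the exterior ball condition with radius $R$. Then every fail point $p$ satisfies
\begin{equation}\label{eqGeneral}
\frac1{\ell(p)}\le\frac{2(n-1)}{n\,\tau}+\frac{4n+1}{R}.
\end{equation}
In particular, for $n=2$,
\[
\frac1{\ell(p)}\le\frac1\tau+\frac9R\le h(\Omega)+\frac9R\le\frac2r+\frac9R .
\]
\end{theorem}

So a cross section without sharp notches, small holes or narrow gaps can fail only at a contact point of an inscribed circle comparable to the largest one. Some dependence on $R$ is unavoidable (Remark~\ref{remHole}), although we have not optimized the constant $4n+1$.

\subsection{Our results on nearly circular domains}
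In the known counterexamples the fail points are far from the predicted ones, but one might still hope that $\ell(p)$ is always close to $r$. This is not so, even under Saint-Venant's own hypotheses.

\begin{theorem}\label{thmExample}
For every $\eta>0$ there is a smooth strictly convex planar domain, symmetric about both coordinate axes and arbitrarily close to the unit disk in $C^1$, all of whose fail points satisfy
\[
\ell(p)\le\Bigl(\frac2\pi+\eta\Bigr)r .
\]
\end{theorem}

Hence the largest constant $c_*$ such that $\ell(p)\ge c_*r$ at all fail points of all planar convex domains satisfies $1/2\le c_*\le2/\pi=0.636\ldots$. We do not determine $c_*$. We also do not know the best constant in \eqref{eqMainN} for $n\ge3$.

\subsection{Outline of the paper}
Section~\ref{SectWedge} contains the construction of the barrier. Theorem~\ref{thmConvex} and Corollary~\ref{corCheeger} are proved in Section~\ref{SectConvex}, Theorem~\ref{thmGeneral} in Section~\ref{SectGeneral}, and Theorem~\ref{thmExample} in Section~\ref{SectCircle}.

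\section{A barrier function on wedges}\label{SectWedge}

Let
\[
\psi(t):=t-\frac{t^2}{4}\quad\text{for }0\le t\le2,\qquad\psi(t):=1\quad\text{for }t\ge2 .
\]
We describe a point of a wedge by its distances $y_1,y_2$ to the two lines containing the sides. Subscripts $1,2$ on $U$ denote derivatives with respect to $y_1,y_2$.

\begin{proposition}\label{propBarrier}
Let $\alpha\in(0,\pi)$ and $\sigma:=1+\cos\alpha$. There exist an open set $D$ with
\begin{equation}\label{eqD}
(0,\sigma)^2\subset D\subset\bigl\{(y_1,y_2)\in(0,2)^2:\ |y_1-y_2|\le2\sigma\bigr\}
\end{equation}
and a nonnegative function $U\in C^1([0,\infty)^2)\cap C^\infty(D)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $U_{11}+U_{22}-2\cos\alpha\,U_{12}=-1$ in $D$.
\item $U=\psi(\min\{y_1,y_2\})$ outside $D$. In particular $U=0$ on both axes.
\item $U_1(0,y_2)<1$ for $0\le y_2<\sigma$.
\item $U_1\ge0$, $U_2\ge0$ and $U_1+U_2\le1$ in $D$.
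\item $U_{12}\ge0$ in $D$.
\end{enumerate}
\end{proposition}

We use the hodograph method familiar from seepage problems \cite{PK62}, in which both the position and the gradient are written as functions of an auxiliary complex variable. Properties (iv) and (v) matter only for non-convex domains.

\begin{proof}
Put $\beta=\alpha/2$ and $b=\beta/\pi\in(0,1/2)$. On the closed wedge $W=\{z=x+iy:\ 0\le\arg z\le\alpha\}$, vertex included, let
\[
y_1=y,\qquad y_2=x\sin\alpha-y\cos\alpha .
\]
These linear coordinates identify $W$ with $[0,\infty)^2$. The operator in (i) is the Laplacian in $z$, and ``harmonic'' will refer to the variable $z$. Let
\[
A=2\cot\beta,\qquad B=2\cot\beta+2i,
\]
and let $\triangle$ be the open right triangle with vertices $0,A,B$. In the coordinates $(y_1,y_2)$ we have $A=(0,2\sigma)$ and $B=(2,2)$, so the hypotenuse lies on the bisector of $W$; see Figure~\ref{figWedge}.

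\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[green!25] (0,0)--(1,0) .. controls (1.6,0) and (1.95,1.2) .. (2,2)--cycle;
\fill[yellow!40] (0,0)--(0,1) .. controls (0,1.6) and (1.2,1.95) .. (2,2)--cycle;
\draw[thick] (0,2.4)--(0,0)--(2.7,0);
\draw[thick,red] (1,0) .. controls (1.6,0) and (1.95,1.2) .. (2,2);
\draw[thick,red] (0,1) .. controls (0,1.6) and (1.2,1.95) .. (2,2);
\draw[dashed] (0,0)--(2,2)--(2,0);
\fill (0,0) circle (0.03) node[below left] {$0$};
\fill (1,0) circle (0.03) node[below] {$A/2$};
\fill (2,0) circle (0.03) node[below] {$A$};
\fill (2,2) circle (0.03) node[above right] {$B$};
\node at (1.1,0.55) {$D^-$};
\node at (1.78,0.35) {$\Gamma$};
\end{tikzpicture}
\caption{A sketch of $D$ for $\alpha=\pi/2$. The free boundary $\Gamma$ starts at $A/2$, where the inscribed circle of radius $1$ touches the side.}
\label{figWedge}
\end{figure}

\textbf{Step 1.} We construct a conformal map with a symmetry.
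Let $\Sigma=\{0<\Im\zeta<\pi\}$, and let $\overline\Sigma$ be its closure together with the two ends $\pm\infty$. By the Schwarz--Christoffel formula in the variable $e^\zeta$, there is a conformal map $T:\Sigma\to\triangle$ with
\[
T'(\zeta)=c_0\,e^{b\zeta}(1-e^\zeta)^{-1/2},\qquad T(-\infty)=0,\quad T(0)=A,\quad T(+\infty)=B,
\]
where $c_0>0$ and powers have their principal values. It extends to a homeomorphism of $\overline\Sigma$ onto $\overline\triangle$. It takes $(-\infty,0)$ onto the horizontal leg, $(0,\infty)$ onto the vertical leg, and $\R+i\pi$ onto the hypotenuse. The function
\[
k(s):=\frac{T'(-s)}{A}=\frac{c_0}{A}\,e^{-bs}(1-e^{-s})^{-1/2},\qquad s>0,
\]
is positive and has integral $1$. Define
\begin{equation}\label{eqZ}
Z(\zeta):=\int_0^\infty T(\zeta-s)\,k(s)\,ds .
\end{equation}
Then $Z$ is holomorphic in $\Sigma$ and continuous on $\overline\Sigma$. It takes values in $\overline\triangle$, with $Z(-\infty)=0$ and $Z(+\infty)=B$.

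For real $t$, write $Z(t)=X(t)+iY(t)$. Then $Y=0$ on $(-\infty,0]$, and $Y$ increases strictly from $0$ to $2$ on $[0,\infty)$. Since $\Re T(t)=A\int_{\max\{-t,0\}}^\infty k(s')\,ds'$, we have
\[
X(t)=A\iint_{\{s,s'>0,\ s-s'<t\}}k(s)\,k(s')\,ds\,ds' .
\]
Thus $X$ is strictly increasing. Exchanging $s$ and $s'$ gives the key identity
\begin{equation}\label{eqSym}
X(t)+X(-t)=A\qquad\text{for all }t\in\R .
\end{equation}
In particular $Z(0)=A/2$, which is the point $(y_1,y_2)=(0,\sigma)$.

The curve $Z(\R)$ is simple and lies strictly below the bisector, while $Z(t+i\pi)$ moves strictly monotonically along the hypotenuse. So $Z$ maps the boundary of $\overline\Sigma$ injectively onto a Jordan curve. By the argument principle, $Z$ maps $\Sigma$ conformally onto the interior $D^-\subset\triangle$ of this curve, and it is a homeomorphism between the closures. The boundary of $D^-$ consists of the segment $[0,A/2]$, the arc $\Gamma:=Z([0,+\infty])$ and the hypotenuse. The arc $\Gamma$ is rectifiable, since $X$ and $Y$ are monotone. Let $D$ be the union of $D^-$, its mirror image in the bisector, and the open hypotenuse.

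\textbf{Step 2.} We describe $D$ and prove \eqref{eqD}.
Differentiating \eqref{eqZ} and substituting $\xi=e^{-s}$, we get
\[
Z'(\zeta)=c_1e^{b\zeta}\int_0^1\xi^{2b-1}(1-\xi)^{-1/2}(1-\xi e^\zeta)^{-1/2}\,d\xi,\qquad c_1>0 .
\]
By Euler's integral formula \cite[Theorem~2.2.1]{AAR}, the integral is a positive multiple of the hypergeometric function ${}_2F_1(\frac12,2b;2b+\frac12;e^\zeta)$. This function is symmetric in its first two parameters, so the same formula gives
\[
Z'(\zeta)=c_2e^{b\zeta}\int_0^1\xi^{-1/2}(1-\xi)^{2b-1}(1-\xi e^\zeta)^{-2b}\,d\xi,\qquad c_2>0 .
\]
Since $2b<1$, the right-hand side extends continuously to real $\zeta=t\ne0$. There the factor $(1-\xi e^t)^{-2b}$ has argument $0$ for $\xi<e^{-t}$ and argument $2\pi b=\alpha$ for $\xi>e^{-t}$. Hence $Z'(t)=a+a'e^{i\alpha}$ with $a>0$ and $a'\ge0$, and so $\frac{d}{dt}y_2(Z(t))=a\sin\alpha>0$.

Therefore the closure of $Z(\R)$ is a graph $y_1=\gamma(y_2)$, $0\le y_2\le2$. The function $\gamma$ is continuous, vanishes on $[0,\sigma]$, increases strictly from $0$ to $2$ on $[\sigma,2]$, and satisfies $\gamma(t)<t$ for $0<t<2$. Consequently
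\begin{equation}\label{eqSlices}
D=\bigl\{(y_1,y_2):\ 0<y_2<2,\ \gamma(y_2)<y_1<\gamma^{-1}(y_2)\bigr\},
\end{equation}
where $\gamma^{-1}$ is the inverse of $\gamma|_{[\sigma,2]}$. Also $0\le y_2-y_1\le2\sigma$ on $\overline\triangle$, as one checks at the vertices. This proves \eqref{eqD}.

\textbf{Step 3.} We construct $U$ and prove (i)--(iii).
Regard complex numbers as vectors, and define a continuous vector field $\mathbf v$ on $\overline{D^-}$ by
\begin{equation}\label{eqField}
\mathbf v(Z(\zeta)):=\tfrac12\bigl(B-Z(-\bar\zeta)-Z(\zeta)\bigr),\qquad\zeta\in\overline\Sigma .
\end{equation}
The function $\mathbf v(z)+z/2$ is antiholomorphic, so as a vector field it has zero curl and zero divergence. Thus
\[
\operatorname{curl}\mathbf v=0,\qquad\operatorname{div}\mathbf v=-1\qquad\text{in }D^- .
\]
If $\Im\zeta=\pi$, all three terms in \eqref{eqField} lie on the bisector. Hence $\mathbf v$ is parallel to the bisector along the hypotenuse. If $\zeta=t$ is real, \eqref{eqSym} gives
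\begin{equation}\label{eqTrace}
\mathbf v(Z(t))=i\Bigl(1-\frac{Y(t)+Y(-t)}2\Bigr)=i\Bigl(1-\frac{Y(|t|)}{2}\Bigr).
\end{equation}
For $t\ge0$ this says that $\mathbf v=\nabla[\psi(y_1)]$ on $\Gamma$.

Set $\mathbf v=\nabla[\psi(y_1)]$ on the rest of the half wedge $\{y_1\le y_2\}$. This field vanishes on the bisector beyond $B$. Hence reflection in the bisector extends $\mathbf v$ to a continuous field on $W$. It is smooth and curl free off a closed set of locally finite length. Such a set carries no part of the distributional curl or divergence of a continuous field, by the same argument as in Painlev\'e's removability theorem. Therefore $\mathbf v=\nabla U$ for a function $U\in C^1(W)$ with $U(0)=0$, which is symmetric in $y_1,y_2$ and satisfies $\Delta U=-1$ in $D$. This proves (i).

The field $\mathbf v$ is normal to the sides of $W$, so $U=0$ on them. Any point of the half wedge outside $D$ is joined to the side $\{y_1=0\}$ by a vertical segment that avoids $D$. Integrating along it gives (ii). The minimum principle now gives $U\ge0$. Finally, $\nabla U=U_1\nabla y_1+U_2\nabla y_2$, so \eqref{eqTrace} reads
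\begin{equation}\label{eqTrace2}
U_1=1-\tfrac12Y(|t|),\qquad U_2=0\qquad\text{at }Z(t),\quad-\infty\le t\le+\infty .
\end{equation}
Taking $t\le0$, we see that $U_1(0,y_2)$ increases strictly from $0$ to $1$ on $[0,\sigma]$. This proves (iii).

\textbf{Step 4.} We prove (iv) and (v).
The functions $U_1$ and $U_2$ are harmonic in $D$ and continuous on $\overline D$. By \eqref{eqTrace2}, on the half of $\partial D$ where $y_1\le y_2$ we have $U_2=0$ and $0\le U_1\le1-y_1/2$. The symmetric statement holds on the other half. Since $y_1,y_2\le2$ on $\overline D$, the maximum principle gives (iv), and also
\begin{equation}\label{eqU2}
0\le U_2\le1-\frac{y_2}{2}\qquad\text{on }\overline D .
\end{equation}

For $\delta>0$, let $D_\delta=\{(y_1,y_2)\in D:\ (y_1+\delta,y_2)\in D\}$ and
\[
w(y_1,y_2):=U_2(y_1+\delta,y_2)-U_2(y_1,y_2).
\]
Then $w$ is harmonic in $D_\delta$ and continuous on its closure. Let $(y_1,y_2)\in\partial D_\delta$. Both $(y_1,y_2)$ and $(y_1+\delta,y_2)$ lie in $\overline D$, and at least one of them lies on $\partial D$. By \eqref{eqSlices}, one of three cases occurs.
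\begin{enumerate}
\item $y_2=0$. Then $w\ge0$, because $U_2(\cdot,0)$ is increasing on $[0,\sigma]$.
\item $0<y_2<2$ and $y_1=\gamma(y_2)$. Then $U_2(y_1,y_2)=0$, and $w\ge0$ by \eqref{eqU2}.
\item $0<y_2<2$ and $y_1+\delta=\gamma^{-1}(y_2)$. Then $U_2(y_1+\delta,y_2)=1-y_2/2$, and $w\ge0$ by \eqref{eqU2}.
\end{enumerate}
So $w\ge0$ in $D_\delta$. Dividing by $\delta$ and letting $\delta\to0$ proves (v).
\end{proof}

\section{Fail points on convex domains}\label{SectConvex}

The two lemmas of this section do not require convexity. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$. The first lemma is the integrated form of Weinberger's inequality \cite{Wei71}.

\begin{lemma}\label{lemWeinberger}
We have $u\le\tau d-\dfrac{d^2}{2n}$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $\Phi=|\nabla u|^2+\frac2nu$ satisfies $\Delta\Phi=2|D^2u|^2-\frac2n\ge0$, and its upper limit at each boundary point is at most $\tau^2$. Hence $\Phi\le\tau^2$ in $\Omega$. Comparison with the torsion function of the ball $B_{d(x)}(x)$ gives $u\ge d^2/(2n)$, and therefore $d\le n\tau$.

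For $\epsilon>0$, the inequality $\Phi\le\tau^2$ shows that the gradient of $(\tau^2+\epsilon-\frac2nu)^{1/2}$ has length at most $1/n$. Integrating from $x$ to a nearest boundary point and letting $\epsilon\to0$, we obtain
\[
\Bigl(\tau^2-\frac2nu\Bigr)^{1/2}\ge\tau-\frac dn\ge0 .
\]
Squaring finishes the proof.
\end{proof}

The second lemma transplants the barrier to $\Omega$.

\begin{lemma}\label{lemCompare}
Let $K\ge0$, and let $d_1,d_2$ be smooth functions near $\overline\Omega$ such that
\[
|\nabla d_j|=1,\qquad\Delta d_j\le K,\qquad d_j\ge d\qquad\text{in }\Omega,\quad j=1,2 .
\]
Define $L>0$ by
\begin{equation}\label{eqL}
\frac1L=\frac{2(n-1)}{n\tau}+4K .
\end{equation}
Let $\alpha,\sigma,D$ be as in Proposition~\ref{propBarrier}, and assume that
\begin{equation}\label{eqAngle}
\nabla d_1\cdot\nabla d_2\le-\cos\alpha\qquad\text{in }\ \Omega':=\bigl\{x\in\Omega:\ (d_1(x)/L,\,d_2(x)/L)\in D\bigr\}.
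\end{equation}
If $p$ is a fail point and $d_1(p)=0$, then $d_2(p)\ge\sigma L$.
\end{lemma}

\begin{proof}
Put
\[
c:=\frac{\tau}{2L}-\frac1n=\frac{n-2}{n}+2K\tau\ge0,\qquad
V:=\tau L\,U\Bigl(\frac{d_1}L,\frac{d_2}L\Bigr)+\frac c2\,d_1^2 .
\]
In $\Omega'$ we have $0<d_1<2L$, and so $0\le c\,d_1\le\tau$. By \eqref{eqAngle} and properties (i), (iv) and (v), we have in $\Omega'$
\begin{align*}
\Delta V&=\frac\tau L\bigl(U_{11}+U_{22}+2U_{12}\,\nabla d_1\cdot\nabla d_2\bigr)
+\tau\bigl(U_1\Delta d_1+U_2\Delta d_2\bigr)+c+c\,d_1\Delta d_1\\
&\le-\frac\tau L+K\tau+c+K\tau=-\frac{\tau}{2L}-\frac1n+2K\tau=-1 .
\end{align*}
On $\partial\Omega'\cap\partial\Omega$ we have $u=0\le V$. At a point of $\partial\Omega'\cap\Omega$ we have $(d_1/L,d_2/L)\in\partial D$. There $m:=\min\{d_1,d_2\}$ satisfies $d\le m\le2L\le n\tau$. So (ii) and Lemma~\ref{lemWeinberger} give
\[
V\ge\tau m-\frac{\tau}{4L}m^2+\frac c2m^2=\tau m-\frac{m^2}{2n}\ge\tau d-\frac{d^2}{2n}\ge u .
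\]
By the maximum principle, $u\le V$ in $\Omega'$.

Suppose that $d_2(p)<\sigma L$, and let $\nu$ be as in \eqref{eqFail}. For small $s>0$ the point $p+s\nu$ lies in $\Omega$, and at this point $d_1,d_2\in(0,\sigma L)$. By \eqref{eqD} it lies in $\Omega'$. Since $U$ is $C^1$, $U(0,\cdot)=0$ and $d_1(p+s\nu)\le s+o(s)$, we conclude that
\[
\tau=\lim_{s\to0^+}\frac{u(p+s\nu)}s\le\limsup_{s\to0^+}\frac{V(p+s\nu)}{s}\le\tau\,U_1\Bigl(0,\frac{d_2(p)}L\Bigr).
\]
This contradicts (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConvex}]
Take $K=0$, so that $L=\frac{n\tau}{2(n-1)}$. For a unit vector $e$, let
\[
d_e(x):=x\cdot e-\min_{x'\in\overline\Omega}x'\cdot e .
\]
Then $d_e\ge d$ in $\Omega$, and $\Omega=\bigcap_e\{d_e>0\}$. Let $p$ and $\nu$ be as in \eqref{eqFail}. By convexity, $d_e(p)=0$ for some $e$. For this $e$, the bound $u\le\tau d_e$ and \eqref{eqFail} force $e\cdot\nu\ge1$. Hence $d_\nu(p)=0$.

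Now let $e\ne\pm\nu$, and define $\alpha\in(0,\pi)$ by $\cos\alpha=-e\cdot\nu$. Lemma~\ref{lemCompare}, applied to $d_1=d_\nu$ and $d_2=d_e$, gives $d_e(p)\ge(1-e\cdot\nu)L$. In other words,
\[
d_e(p+L\nu)\ge L .
\]
By continuity this holds for every unit vector $e$. Thus $B_L(p+L\nu)\subset\Omega$, which proves \eqref{eqMainN} and \eqref{eqMain}.

For the rectangle $(-a,a)\times(-1,1)$ we have $\ell\le1$ on the whole boundary, while \eqref{eqCheeger} gives $\tau\ge|\Omega|/|\partial\Omega|=a/(a+1)$. Letting $a\to\infty$ shows that \eqref{eqMain} is sharp.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corCheeger}]
We use the theorem of Kawohl and Lachand-Robert \cite{KLR06} for bounded convex planar domains. It states that $t=1/h(\Omega)$ is the unique positive solution of $|\{x\in\Omega:d(x)>t\}|=\pi t^2$, and that the Cheeger set is, up to taking its closure, the union of all disks of radius $t$ contained in $\Omega$. By \eqref{eqMain} and \eqref{eqCheeger}, one of these disks has $p$ on its boundary. Thus $p$ lies on the boundary of the Cheeger set, and $\ell(p)\ge t$.

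By concavity of $d$, the set $\{x\in\Omega:d(x)>t\}$ contains the image of $\Omega$ under the homothety of ratio $1-t/r$ about an incenter. Hence $\pi t^2\ge(1-t/r)^2|\Omega|$. This rearranges to
\[
\frac1t\le\frac1r+\sqrt{\frac{\pi}{|\Omega|}},
\]
a known bound for the Cheeger constant \cite{Fto21}. Since $\pi r^2\le|\Omega|$, \eqref{eqRatio} follows.
\end{proof}

\begin{remark}\label{remNarrow}
Let $\Omega_\epsilon=\{(x,y):\ a<x<b,\ \epsilon f_1(x)<y<\epsilon f_2(x)\}$, where $f_1$ is convex, $f_2$ is concave, both are continuous on $[a,b]$, and $f_1<f_2$ in $(a,b)$. With $M=\max(f_2-f_1)$ we have $2r=\epsilon(M+o(1))$ and $r^2/|\Omega_\epsilon|=O(\epsilon)$. By \eqref{eqRatio}, each fail point touches an inscribed disk of diameter $\epsilon(M+o(1))$. At the abscissa of its center, $f_2-f_1\ge M+o(1)$. So the abscissas of the fail points approach the set where $f_2-f_1=M$. For $f_1,f_2\in C^2([a,b])$ this is \cite[Theorem~1.1]{LXYY}.
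\end{remark}

\begin{remark}
For a convex polygon, \eqref{eqMain} shows that a fail point on a side $AB$ has distance at least $\tau\cot(\angle A/2)$ from $A$ and at least $\tau\cot(\angle B/2)$ from $B$. In particular, a side shorter than $\bigl(\cot(\angle A/2)+\cot(\angle B/2)\bigr)/h(\Omega)$ carries no fail point.
\end{remark}

\section{Fail points on non-convex domains}\label{SectGeneral}

We now take for $d_1,d_2$ the distances to two exterior balls. The angle between their gradients is no longer constant, and this is why Lemma~\ref{lemCompare} allows an inequality in \eqref{eqAngle}.

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
Let $K=(n-1)/R$, let $L$ be given by \eqref{eqL}, and define $\rho$ by
\[
\frac1\rho=\frac1L+\frac5R=\frac{2(n-1)}{n\tau}+\frac{4n+1}{R}.
\]
Note that $\rho<L\le R/4$. Let $p$ and $\nu$ be as in \eqref{eqFail}, and put $x_0=p+\rho\nu$. We must show that $B_\rho(x_0)\subset\Omega$. Suppose not. This ball meets $\Omega$, so it contains a point $q\in\partial\Omega$.

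Let $B_R(a_1)$ and $B_R(a_2)$ be exterior balls at $p$ and $q$ respectively, and set $d_j(x)=|x-a_j|-R$. In $\Omega$ we have $|\nabla d_j|=1$, $d_j\ge d$ and $\Delta d_j=(n-1)/(R+d_j)\le K$. The bound $u\le\tau d_1$ and \eqref{eqFail} force $\nabla d_1(p)=\nu$, that is, $a_1=p-R\nu$.

\textbf{Step 1.} We bound $d_2(p)$ from above. We have
\[
|x_0-a_2|\le|x_0-q|+R<\rho+R=|x_0-a_1| .
\]
Hence $\delta:=|a_1-a_2|$ satisfies $0<\delta<2(R+\rho)$. The function $g(x)=|x-a_2|^2-|x-a_1|^2$ is affine, with $g(a_1)=\delta^2$ and $g(x_0)<0$. Since $p=(\rho a_1+Rx_0)/(R+\rho)$, we get
\begin{equation}\label{eqUpper}
2R\,d_2(p)\le(R+d_2(p))^2-R^2=g(p)<\frac{\rho\,\delta^2}{R+\rho}.
\end{equation}

\textbf{Step 2.} We bound $d_2(p)$ from below. Put
\[
N:=(R+2L)^2+2L^2,\qquad\sigma:=\frac{\delta^2}{2N}.
\]
Then $0<\sigma<2$, so $\sigma=1+\cos\alpha$ for some $\alpha\in(0,\pi)$. By \eqref{eqD}, in the corresponding set $\Omega'$ we have $0<d_j<2L$ and $(d_1-d_2)^2\le2\sigma L\cdot2L$. The law of cosines then gives, in $\Omega'$,
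\[
1-\nabla d_1\cdot\nabla d_2=\frac{\delta^2-(d_1-d_2)^2}{2(R+d_1)(R+d_2)}\ge\frac{2\sigma N-4\sigma L^2}{2(R+2L)^2}=\sigma .
\]
This is \eqref{eqAngle}. By Lemma~\ref{lemCompare},
\begin{equation}\label{eqLower}
d_2(p)\ge\frac{L\delta^2}{2N}.
\end{equation}

Inequalities \eqref{eqUpper} and \eqref{eqLower} yield $R(R+\rho)/\rho<N/L$. Dividing by $R^2$ and using $L\le R/4$, we obtain
\[
\frac1\rho<\frac1L+\frac3R+\frac{6L}{R^2}\le\frac1L+\frac{9}{2R},
\]
contrary to the definition of $\rho$. This proves \eqref{eqGeneral}. The last assertion of the theorem follows from \eqref{eqCheeger}.
\end{proof}

\begin{remark}\label{remHole}
No bound of the form $\ell(p)\ge c\,r$ holds for all smooth domains. Fix a smooth domain with torsion function $u$, and remove a closed ball of radius $\epsilon$ about an interior point $x_*$. The new torsion functions $u_\epsilon$ increase to $u$ away from $x_*$ as $\epsilon\to0$, since a point has zero capacity. As $u(x_*)>0$, their Lipschitz constants tend to infinity, whereas $|\nabla u_\epsilon|\le|\nabla u|$ on the original boundary. So for small $\epsilon$ the fail points lie on the hole, which we may place in an arbitrarily thin part of the domain.
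\end{remark}

\begin{remark}
The argument applies to semilinear equations as well. Let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be positive, with $-\Delta u\le M$ in $\Omega$ for some $M>0$, $u=0$ on $\partial\Omega$, and $\tau=\sup|\nabla u|<\infty$. Replace Lemma~\ref{lemWeinberger} by the trivial bound $u\le\tau d$, and in Lemma~\ref{lemCompare} take $1/L=2M/\tau+4K$ and $c=\tau/(2L)$. Then the same proof gives
\[
\frac1{\ell(p)}\le\frac{2M}{\tau}+\frac{4n+1}{R}
\]
at every boundary point $p$ satisfying \eqref{eqFail}.
\end{remark}

\section{Fail points on nearly circular domains}\label{SectCircle}

We perturb the unit circle on two antipodal arcs of length $O(\epsilon)$. The perturbation is small in $C^1$, but it changes the curvature by an amount of order one. Each arc is replaced, approximately, by two segments meeting at a corner.

\begin{proof}[Proof of Theorem~\ref{thmExample}]
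Let $G$ be holomorphic near the closed upper half-plane, with $G(-\bar w)=\overline{G(w)}$, and suppose that $G$ and $G'$ tend to $0$ at infinity in that half-plane. Assume that
\begin{equation}\label{eqG}
1+\Im G'>0\ \text{ on }\R,\qquad\min_\R\Re G<\min\{0,\Re G(0)\}.
\end{equation}
Let $S\subset(0,\infty)$ be the compact set of positive minimum points of $\Re G$ on $\R$. We shall choose $G$ in Step 4.

\textbf{Step 1.} We define the domains. On the closed unit disk $\overline{\mathbb D}$, let
\[
w_\epsilon(z)=\frac{i(1-z^2)}{2\epsilon},\qquad F_\epsilon(z)=\int_0^z\exp\bigl(\epsilon G(w_\epsilon(\zeta))\bigr)\,d\zeta .
\]
Here $\Im w_\epsilon\ge0$ and $w_\epsilon(e^{it})=\epsilon^{-1}e^{it}\sin t$. We compute
\[
1+\Re\frac{zF_\epsilon''}{F_\epsilon'}=1+\Im\bigl(z^2G'(w_\epsilon)\bigr).
\]
On the unit circle this is close to $1$ where $|w_\epsilon|$ is large. Where $|w_\epsilon|$ stays bounded, we have $z^2\to1$ and $\Im w_\epsilon\to0$. By \eqref{eqG}, the expression is therefore positive on the whole circle for small $\epsilon$. Hence $F_\epsilon$ maps $\mathbb D$ conformally onto a smooth strictly convex domain $\Omega_\epsilon$. This domain is symmetric about both axes, because $F_\epsilon$ is odd and $F_\epsilon(\bar z)=\overline{F_\epsilon(z)}$. Moreover $F_\epsilon'\to1$ uniformly, so $\Omega_\epsilon$ tends to the unit disk in $C^1$ and its inradius tends to $1$.

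\textbf{Step 2.} We locate the fail points. Let $u_\epsilon$ be the torsion function of $\Omega_\epsilon$. Since $-\Delta(u_\epsilon\circ F_\epsilon)=|F_\epsilon'|^2$, Green's formula gives
\[
|\nabla u_\epsilon(F_\epsilon(e^{it}))|=\frac1{|F_\epsilon'(e^{it})|}\int_{\mathbb D}\frac{1-|z|^2}{2\pi|z-e^{it}|^2}\,|F_\epsilon'(z)|^2\,dx\,dy .
\]
The kernel has integral $1/2$ and is bounded in $L^{3/2}(\mathbb D)$, uniformly in $t$. The function $(|F_\epsilon'|^2-1)/\epsilon$ is uniformly bounded and tends to zero pointwise in $\mathbb D$, hence in $L^3(\mathbb D)$. By H\"older's inequality, uniformly in $t$,
\begin{equation}\label{eqStress}
|\nabla u_\epsilon(F_\epsilon(e^{it}))|=\frac12-\frac\epsilon2\Re G\Bigl(\frac{e^{it}\sin t}{\epsilon}\Bigr)+o(\epsilon).
\end{equation}
Let $p_\epsilon=F_\epsilon(e^{it_\epsilon})$ be a fail point. By symmetry we may assume $0\le t_\epsilon\le\pi/2$. From \eqref{eqStress} we get $\Re G(w_\epsilon(e^{it_\epsilon}))\le\min_\R\Re G+o(1)$. This minimum is negative and $G$ vanishes at infinity. Hence $t_\epsilon/\epsilon$ is bounded, and all its limit points belong to $S$.

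\textbf{Step 3.} We estimate $\ell(p_\epsilon)$. Consider a sequence along which $t_\epsilon/\epsilon\to s\in S$. Then $\Im p_\epsilon=\epsilon s+o(\epsilon)$. The outer normal at $p_\epsilon$ is $e^{i\theta_\epsilon}$, where
\[
\theta_\epsilon=t_\epsilon+\arg F_\epsilon'(e^{it_\epsilon})=\epsilon\bigl(s+\Im G(s)\bigr)+o(\epsilon),
\]
and $s+\Im G(s)=\int_0^s(1+\Im G')>0$. The inner normal line meets the real axis at distance $\Im p_\epsilon/\sin\theta_\epsilon$ from $p_\epsilon$. Any disk of larger radius, tangent from the inside at $p_\epsilon$, contains the boundary point $\bar p_\epsilon$. Thus $\ell(p_\epsilon)\le\Im p_\epsilon/\sin\theta_\epsilon$. For any choice of the fail points we obtain
\begin{equation}\label{eqLimsup}
\limsup_{\epsilon\to0}\ell(p_\epsilon)\le\max_{s\in S}\frac{s}{s+\Im G(s)} .
\end{equation}

\textbf{Step 4.} We choose $G$. In the open upper half-plane, define $G_0$ by
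\[
G_0'(w)=i\bigl(\sqrt{1-w^{-2}}-1\bigr),\qquad G_0(\infty)=0,
\]
with the principal square root. Then $1+\Im G_0'=\Re\sqrt{1-w^{-2}}>0$. Since $G_0$ is real on the imaginary axis, $G_0(-\bar w)=\overline{G_0(w)}$. The function $G_0$ extends continuously to $\R\setminus\{0\}$, and $\Re G_0\to+\infty$ at the origin, where $G_0'=-1/w+O(1)$. On the real line, $\Re G_0'(s)=0$ for $s>1$ and $\Re G_0'(s)=-\sqrt{s^{-2}-1}$ for $0<s<1$. Hence $\Re G_0(s)=0$ for $|s|\ge1$, and $\Re G_0(s)>0$ for $0<|s|<1$. Finally,
\[
1+\Im G_0(1)=1+\int_1^\infty\bigl(1-\sqrt{1-s^{-2}}\bigr)\,ds=\frac\pi2 .
\]
For small $\lambda,\mu>0$, set
\[
G(w):=(1-\lambda)\,G_0(w+i\mu)-\frac{i\lambda}{w+i}.
\]
This function has the required symmetry and decay. Since $|s+i|\ge1$, it satisfies $1+\Im G'>0$ on $\R$. Its real part on $\R$ is
\[
\Re G(s)=(1-\lambda)\Re G_0(s+i\mu)-\frac{\lambda}{1+s^2}.
\]
In the limiting case $\mu=0$, the minimum of this expression is at most $-\lambda/2$. Its minimum points satisfy $0<|s|\le1$ and $(1-\lambda)\Re G_0(s)\le\lambda$, so they tend to $\pm1$ as $\lambda\to0$. We therefore choose first $\lambda$ and then $\mu$ small. Then \eqref{eqG} holds, $S$ is as close to $\{1\}$ as we wish, and the right-hand side of \eqref{eqLimsup} is less than $2/\pi+\eta/2$. Since the inradius of $\Omega_\epsilon$ tends to $1$, the domain $\Omega_\epsilon$ has the required properties for all small $\epsilon$.
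\end{proof}

\end{document}
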